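\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}

\title{A short proof that noncooperative tile assembly\\ is not intrinsically universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the abstract tile assembly model at temperature 2, a single tile set can simulate every system up to rescaling. Meunier and Woods proved in 2017 that no tile set does the same for the noncooperative, or temperature 1, model. We give a new proof of their theorem. Its core takes under two pages and uses only K\H{o}nig's lemma and the Jordan curve theorem for polygons, the latter once. We associate with a tile set $U$ at most $2|U|$ infinite paths, and show that a would-be simulator must either grow one of them in the wrong place or halt in a finite terminal assembly. No path is pumped, and no ordering of competing paths is needed. The proof covers nondeterministic simulators and all scale factors, and also rules out Turing machine simulation inside a bounded rectangle.
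\end{abstract}

\section{Introduction}

Winfree's abstract tile assembly model~\cite{Winf98} describes the growth of a crystal from a seed, one square tile at a time. At temperature 2 a tile can be made to wait for two neighbours before it attaches. This cooperation is enough to simulate Turing machines~\cite{Winf98}, and even to make the model \emph{intrinsically universal}: one tile set, given a suitable seed, reproduces a magnified copy of the behaviour of any system~\cite{IUSA}. At temperature 1, one matching side always suffices. This noncooperative model cannot simulate the cooperative one~\cite{SODA14}, and Meunier and Woods~\cite{MW} showed that no single tile set in it can simulate all noncooperative systems either.

Their proof has two long stages. The first uses a case analysis to show that any one sufficiently long path of tiles can be pumped, displaced or blocked. The second orders all such paths and blocks them in turn, analysing how a blocking branch can be obstructed by earlier ones. This paper replaces both stages with a short argument.

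\paragraph{Tools.}
We make two changes of viewpoint. First, we do not extract a blocking branch from the path to be blocked. We choose the blocking paths in advance, from the tile set alone, as extremal \emph{infinite} paths. There are at most $2|U|$ of them, so the pigeonhole principle can be applied to them directly. Second, our induction runs over the grid edges that cross one vertical line, rather than over paths. We open these edges one at a time, and let all growth finish before opening the next. Every new tile then descends from the edge just opened, so only one blocking path is in play at any time.

\paragraph{Previous work.}
The closest work is~\cite{MW}, which as far as we know contains the only earlier proof. Several of our ingredients come from it: the flipped-L systems; rays going south from a glue; the preference for right turns; the enclosure formed when a branch runs into existing tiles; the treatment of crossings of a vertical line from highest to lowest; and the reduction in Section~\ref{sec:tm}. The two changes above are our contribution. No lemma of~\cite{MW} is used.

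Meunier, Regnault and Woods~\cite{MRW} later proved that every sufficiently wide or tall producible path can be pumped or blocked. That theorem treats one path at a time, whereas defeating a simulator requires blocking all of its paths in a single assembly. Stronger results are known for directed systems, which have only one terminal assembly~\cite{MR,IR}, but a simulator need not be directed. Both planarity and asynchrony matter: noncooperative self-simulation is possible in three dimensions~\cite{SODA14} and with synchronous attachment~\cite{Sync}.

\subsection{Results}

Definitions are in Sections~\ref{sec:defs} and~\ref{sec:T}. The main theorem is Theorem~1.1 of~\cite{MW}.

\begin{theorem}\label{thm:main}
No tile set is intrinsically universal at temperature 1 for the class of temperature 1 systems. Specifically, if a system $(U,\sigma,1)$ simulates the flipped-L system $\calT_N$, at any scale, then $N\le 6|U|+1$.
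\end{theorem}

As in~\cite{MW}, where $N=10|U|$, only the shapes produced by the simulator are used, not its dynamics. We derive the theorem from a statement that does not mention simulation. The \emph{range} of a system is the set of positions that are tiled in at least one producible assembly.

\begin{theorem}\label{thm:band}
Let $(U,\sigma,1)$ be a system with no finite terminal assembly, and let $a<b$ and $w\geq 1$ be integers. Suppose that the seed lies in the columns $x\le a$, and that all but finitely many points of the range lie in the band $b\le x<b+w$. Then $b-a\le 2|U|w$.
\end{theorem}

Bounded Turing machine simulation is defined in~\cite[Theorem~1.2]{MW} so that an accepting computation with time bound $t$ gives a system of the following form, in which $H$ is the accepting tile type and $B$ is arbitrary.

\begin{theorem}\label{thm:tm}
Let $B,t$ be positive integers, let $H\in V$, and let $\calV=(V,\sigma,1)$ have its seed in $\{0,\dots,B-1\}^2$. Suppose that every terminal assembly of $\calV$ lies in $\{0,\dots,tB-1\}\times\{0,\dots,B-1\}$, has a tile in some column $x>(t-1)B$, and contains $H$ in its rightmost column and nowhere else. Then $t\le 2|V|+5$.
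\end{theorem}

Hence no tile set simulates, in this sense, a machine whose time bound is unbounded over its accepted inputs. This includes the case argued in~\cite[Section~7]{MW}, that of a machine accepting every input. We make no claim about other machines.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Abstract tile assembly model}

A \emph{tile type} is a unit square with a glue on each side, and a glue has a label and a nonnegative integer strength. A \emph{tile set} $U$ is a finite set of tile types. A \emph{tile} is a tile type placed at a position of $\Z^2$. Adjacent positions are joined by a \emph{grid edge}, which we regard as a unit segment in the plane. Two adjacent tiles \emph{bind} across their edge if the glues on their facing sides are equal and have positive strength. An \emph{assembly} is a partial function $\alpha$ from $\Z^2$ to $U$ with connected domain $\dom\alpha$.

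A temperature 1 \emph{system} $\calU=(U,\sigma,1)$ has a finite \emph{seed} assembly $\sigma$ that is connected by its bonds. A tile may \emph{attach} to an assembly at an empty position if it binds to at least one tile already present. An assembly is \emph{producible} if it results from $\sigma$ by a finite or infinite sequence of attachments, and \emph{terminal} if it is producible and admits no attachment.

Every finite producible assembly extends to a terminal one: enumerate $\Z^2$, and always attach at the first position where this is possible. So the range is also the union of the domains of the terminal assemblies.

\subsection{Simulation and intrinsic universality}

We use the definitions of~\cite[Section~2.2 and Appendix~A]{MW}. For a scale $m\geq1$, the \emph{block} $(i,j)$ is the set $\{mi,\dots,mi+m-1\}\times\{mj,\dots,mj+m-1\}$. A \emph{representation function} $R$ is a partial map from partial $U$-tilings of an $m\times m$ square to the tile types of a system $\calT$, whose value, once defined, is unchanged by adding tiles. Applying $R$ to every block of an assembly $\alpha$ gives $R^*(\alpha)$. We say that $\alpha$ \emph{maps cleanly} if, whenever it has a tile in block $(i,j)$, the point $(i,j)$ is within distance 1 of $\dom{R^*(\alpha)}$.

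For $\calU=(U,\sigma,1)$ to \emph{simulate} $\calT$, there must be $m$ and $R$ such that $R^*$ maps the producible assemblies of $\calU$ onto those of $\calT$, it maps the terminal assemblies onto those of $\calT$, and every producible assembly maps cleanly. There are further conditions on dynamics, which we do not need. The tile set $U$ is \emph{intrinsically universal} at temperature 1 for a class of systems if each member of the class is simulated by $(U,\sigma,1)$ for some seed $\sigma$.

We use only two consequences of simulation.
\begin{enumerate}[label=(S\arabic*)]
\item Every terminal assembly $\alpha$ of $\calU$ maps cleanly, and $\dom{R^*(\alpha)}$ is the domain of a terminal assembly of $\calT$.
\item If $\sigma$ has a tile in block $(i,j)$, then $(i,j)$ is within distance 1 of the seed of $\calT$.
\end{enumerate}
Property (S2) holds because some producible assembly maps cleanly to the seed of $\calT$, and that assembly contains $\sigma$.

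\subsection{Paths and polygons}

A \emph{path} is a sequence $P=P_0P_1\ldots$ of tiles at distinct positions, each adjacent and bound to the next. It need not be producible or related to any seed. We identify it with the polygonal curve through its positions, and write $P+p$ for its translate by $p\in\Z^2$.

A path arriving at a position can continue in three ways, ordered from left to right: turn left, go straight, turn right. We say that $P$ \emph{branches right} from a path $G$ if, for some $j\ge1$, we have $P_0\ldots P_j=G_0\ldots G_j$ and the next step of $P$ is strictly further right than that of $G$. Branching left is symmetric.

We use two classical facts. \emph{K\H{o}nig's lemma} states that an infinite rooted tree with finite degrees has an infinite branch starting at the root. The \emph{Jordan curve theorem for polygons} states that the complement of an oriented simple closed polygon $C$ has two components, exactly one of which is unbounded (the \emph{exterior}), and that one component lies on the right of every edge of $C$ and the other on the left. Thus, if $C$ is made of grid edges, another grid edge leaving a vertex of $C$ enters the right-hand component exactly when it is a step further right than the one $C$ takes there.

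\section{The flipped-L systems \texorpdfstring{$\calT_N$}{TN}}\label{sec:T}

These are the systems of~\cite[Section~3]{MW}. For $N\geq1$, the system $\calT_N$ has tile types $s_0,\dots,s_{N+1},v$, and its seed is $s_0$ at the origin. For $0\le i\le N$, the east side of $s_i$ and the west side of $s_{i+1}$ carry a glue $g_i$. One more glue appears on the north side of $s_{N+1}$ and on the north and south sides of $v$. These glues are distinct and have strength 1, and all other sides have strength 0. There is a unique terminal assembly, with domain
\[
L_N=\{(x,0) : 0\le x\le N+1\}\ \cup\ \{(N+1,y) : y\geq 1\}.
\]

\section{Intuition behind the proofs}

A simulator of $\calT_N$ must cross a long corridor and then grow forever in a narrow vertical band. Put an imaginary wall across the corridor, and postpone all attachments through it. Growth soon stops. Now lower the top of the wall by one unit, so that one more grid edge is open.

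If growth can restart through this edge, say eastwards, we first grow the rightmost infinite path that starts there and avoids the wall. We call it a guide. If the guide runs into the existing assembly, it closes a polygon whose exterior is on its right. Further growth cannot go on forever, since it would have to leave the guide on the right, and the guide is rightmost. So growth stops again, and we lower the wall another unit.

If this continues until the wall is gone, we have a finite terminal assembly, which a simulator cannot have. So wherever we put the wall, some guide grows in full from it. But there are at most $2|U|$ guides, and each can end up in the narrow band from only a few wall locations.

\section{Blocking growth through one edge}\label{sec:one}

Fix a system $\calU=(U,\sigma,1)$.

\subsection{Walls and guides}

For $p=(c,y)\in\Z^2$, the \emph{gate} at $p$ is the grid edge between $(c,y)$ and $(c+1,y)$. The \emph{wall} at $p$ is the open ray going south from the midpoint of the gate:
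\[
W_p=\{c+\tfrac12\}\times(-\infty,y).
\]

\begin{definition}
An \emph{escape} at $p$ is an infinite path $P$ that avoids $W_p$ and whose first edge is the gate at $p$. Its \emph{kind} consists of the type of $P_0$ and the direction, east or west, of its first step. Its \emph{wall side} is the right if this direction is east, and the left otherwise. A \emph{guide} at $p$ is an escape at $p$ from which no escape at $p$ branches on the wall side.
\end{definition}

\begin{lemma}\label{lem:guide}
If there is an escape of a given kind at $p$, then there is a guide of that kind at $p$.
\end{lemma}
\begin{proof}
Say the direction is east, the other case being symmetric. Let $G_0G_1$ be the first two tiles of an escape of this kind. Given a prefix $G_0\ldots G_j$ of an escape, choose among all escapes with this prefix one whose next step is furthest right, and let $G_{j+1}$ be its next tile. Every finite prefix of the resulting sequence $G$ is a prefix of an escape, so $G$ is an escape. By construction, no escape branches right from it.
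\end{proof}

Fix one guide at $(0,0)$ for each kind of escape that exists, and let $\Gamma$ be the set of these guides. It depends only on $U$, and $|\Gamma|\le 2|U|$. Since the definitions are invariant under translation, every escape at $p$ has the same kind as the guide $G+p$ for some $G\in\Gamma$.

\subsection{Lowering a wall by one unit}

Walls are not part of the model. They only record which attachments we choose to postpone, and tiles on opposite sides of a wall may happen to bind.

\begin{definition}
An assembly $\alpha$ is \emph{stalled} at $p$ if
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\alpha$ is finite and producible;
\item $\dom\alpha$ is connected by grid edges that avoid $W_p$; and
\item no tile can attach to $\alpha$ by binding across an edge that avoids $W_p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Let $p=(c,y)$, and let $\alpha$ be stalled at $(c,y+1)$. Then some assembly is stalled at $p$, or some producible assembly contains $G+p$ for some $G\in\Gamma$.
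\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[black!10] (-0.4,0)--(2,0)--(2,1)--(3,1)--(3,2.2)--(-1.5,2.2)--(-1.5,1.4)--(0.8,1.4)--(0.8,0.7)--(-1.2,0.7)--(-1.2,0)--cycle;
\draw[line width=2.5pt] (0,-0.06)--(0,-1.3);
\node[right] at (0,-1) {$W_p$};
\draw[thick] (-1.5,2.2)--(-1.5,1.4)--(0.8,1.4)--(0.8,0.7)--(-1.2,0.7)--(-1.2,0)--(-0.4,0);
\draw[thick] (-3,0)--(-1.2,0);
\fill (-3.15,-0.15) rectangle (-2.85,0.15);
\node[left] at (-3.15,0) {$\sigma$};
\node[above] at (-2.1,0) {$\alpha$};
\draw[blue,very thick,->] (-0.4,0)--(2,0)--(2,1)--(3,1)--(3,2.2)--(-1.42,2.2);
\draw[red,very thick,dashed,->] (2,0)--(4.2,0)--(4.2,2.5);
\foreach \q in {(-0.4,0),(0.4,0),(2,0),(-1.5,2.2)} \fill \q circle (1.8pt);
\node[below] at (-0.45,0) {$G_0$};
\node[below] at (0.5,0) {$G_1$};
\node[below] at (2,0) {$G_j$};
\node[left] at (-1.5,2.2) {$G_k$};
\node[blue,above] at (1,2.2) {$G$};
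\node[red,right] at (4.2,1.3) {$P$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:step}. The guide $G$ runs into $\alpha$ and closes a polygon $C$, whose interior is shaded. The wall is in the exterior, so an infinite branch $P$ would have to leave $G$ on the wall side.}
\label{fig:step}
\end{figure}

\begin{proof}
Call an attachment \emph{legal} if the new tile binds across an edge that avoids $W_p$. For each legal attachment choose one such edge, and call the tile at its other end the \emph{parent} of the new tile. Since $W_p\subset W_{(c,y+1)}$, the assembly $\alpha$ satisfies (i) and (ii) at $p$, and legal attachments preserve both conditions. So for the first conclusion it suffices to find a finite sequence of legal attachments to $\alpha$ that cannot be extended. We may assume that $\alpha$ admits at least one legal attachment.

\medskip\noindent\emph{All new growth comes through the gate.}
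Consider any sequence of legal attachments to $\alpha$. If a new tile has its parent in $\alpha$, then it could have attached to $\alpha$ itself across the same edge, because the temperature is 1. As $\alpha$ is stalled at $(c,y+1)$, this edge meets $W_{(c,y+1)}$ but not $W_p$, so it is the gate at $p$.

Thus one end of the gate holds a tile $A$ of $\alpha$ and the other end is empty in $\alpha$. Under the parent relation, $A$ and the new tiles form a tree rooted at $A$, in which the only edge at $A$ is the gate. By K\H{o}nig's lemma,
\begin{equation}\tag{$*$}
\text{if the sequence is infinite, some branch of this tree is an escape at $p$ starting with $A$.}
\end{equation}
If no escape at $p$ starts with $A$, every sequence of legal attachments is therefore finite, and we are done. Otherwise some guide $G$ at $p$, translated from $\Gamma$, has $G_0=A$.

\medskip\noindent\emph{Growing the guide.}
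Attach $G_1,G_2,\ldots$ in order, each with its predecessor as parent. If none of their positions is in $\dom\alpha$, the whole guide grows, and the second conclusion holds. Otherwise let $G_k$ be the first whose position is in $\dom\alpha$, so that $k\geq2$, and stop after attaching $G_{k-1}$.

By (ii), a simple sequence of grid edges within $\dom\alpha$ leads from the position of $G_k$ to that of $G_0$ and avoids $W_p$. Together with $G_0\ldots G_k$ it forms a simple closed polygon $C$, which we orient along $G$ (Figure~\ref{fig:step}). The ray $W_p$ is unbounded and disjoint from $C$, so it lies in the exterior. It starts on the wall side of the edge $G_0G_1$. Hence the exterior is on the wall side of $C$ all the way round.

\medskip\noindent\emph{The remaining growth is finite.}
Continue making legal attachments, in any order, for as long as possible. Suppose this never ends, and let $P$ be the branch given by $(*)$. The tiles $G_0,\dots,G_{k-1}$ form a chain from the root of the tree. So $P$ follows this chain up to some $G_j$ with $1\le j\le k-1$, and from then on consists of tiles attached after $G_{k-1}$. None of these is at a vertex of $C$, since all vertices of $C$ were already occupied.

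The curve $P_jP_{j+1}\ldots$ therefore meets $C$ only at its first point. It is unbounded, so the rest of it lies in the exterior. This means that the escape $P$ branches from $G$ on the wall side, which is impossible because $G$ is a guide. So the attachments end, in an assembly stalled at $p$.
\end{proof}

\section{Blocking all growth}\label{sec:all}

\begin{lemma}\label{lem:sweep}
Suppose that $\calU$ has no finite terminal assembly. Let $c$ be an integer such that the half-plane $x\le c$ contains the seed, and contains only finitely many points of the range. Then there are $G\in\Gamma$ and $y\in\Z$ such that all positions of $G+(c,y)$ are in the range.
\end{lemma}
\begin{proof}
Choose $h\geq1$ so that every point $(c,y)$ of the range has $|y|<h$. Starting from $\sigma$, attach tiles across edges that avoid $W_{(c,h)}$ for as long as possible. All tiles stay in $x\le c$, since the first one to leave would have to bind to a tile at $(c,y)$ with $y\geq h$. So the process ends, in an assembly stalled at $(c,h)$.

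Apply Lemma~\ref{lem:step} for $y=h-1,h-2,\dots,-h$. If its second conclusion ever holds, we are done. If not, we obtain an assembly $\alpha$ stalled at $(c,-h)$. Any attachment to $\alpha$ would bind across an edge meeting $W_{(c,-h)}$, which would put a point $(c,y)$ with $y<-h$ in the range. So $\alpha$ is finite and terminal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Lemma~\ref{lem:sweep} applies to each of the $b-a$ integers $c$ with $a\le c<b$, and assigns to each a guide in $\Gamma$. Suppose $c$ and $c'$ are assigned the same guide $G$. Then $G+(c,y)$ and $G+(c',y')$ lie in the range for some $y,y'$, so each has only finitely many positions outside the band. As $G$ is infinite, it has a position $q$ such that $q+(c,y)$ and $q+(c',y')$ are both in the band. Hence $|c-c'|<w$. Each guide is thus assigned to at most $w$ integers, and $b-a\le|\Gamma|w\le2|U|w$.
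\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\calU=(U,\sigma,1)$ simulate $\calT_N$ at scale $m$, where we may assume $N\geq2$. If $\alpha$ is finite, almost all of its blocks are empty, so $\dom{R^*(\alpha)}$ is finite or cofinite in $\Z^2$. The set $L_N$ is neither, so by (S1) no terminal assembly of $\calU$ is finite.

Also by (S1), the range lies in blocks $(i,j)$ within distance 1 of $L_N$. All but finitely many of these blocks have $N\le i\le N+2$, and so lie in the band $Nm\le x<Nm+3m$. By (S2), the seed lies in the columns $x\le 2m-1$. Theorem~\ref{thm:band} gives
\[
Nm-(2m-1)\le 2|U|\cdot 3m,
\]
so $N\le6|U|+1$. In particular, no seed makes $U$ simulate $\calT_{6|U|+2}$, and $U$ is not intrinsically universal.
\end{proof}

\begin{remark}
Lemma~\ref{lem:sweep} also defeats much more permissive notions of simulation. For each $n\geq1$, some temperature 1 system grows the staircase that repeats one step east and $n$ steps north. Require of a simulator only that it have no finite terminal assembly, and that its range stay within some bounded distance of the ray $\{(x,nx):x\geq0\}$. This distance and the finite seed may be arbitrarily large. By the lemma, some $G\in\Gamma$ stays within bounded distance of the ray. An infinite path can do so for only one value of $n$, so $U$ can simulate at most $2|U|$ of the staircases.
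\end{remark}

\section{Impossibility of bounded Turing machine simulation}\label{sec:tm}

Following~\cite[Section~7]{MW}, we make the accepting tile start an infinite column.

\begin{proof}[Proof of Theorem~\ref{thm:tm}]
If a finite producible assembly of $\calV$ has $H$ in column $x$, then extending it to a terminal assembly shows that $x$ is its rightmost column and that $(t-1)B<x<tB$. In particular the east glue of $H$ never binds, so we may replace it by a fresh glue $g$ without changing what $\calV$ produces. Let $U$ consist of $V$ and two new tile types: $J$, with $g$ on its west side and a fresh glue $g'$ on its north side, and $K$, with $g'$ on its north and south sides. Both fresh glues have strength 1, and the other sides of $J$ and $K$ have strength 0. Let $\calU=(U,\sigma,1)$.

By induction on attachments, the west side of a $J$ and the south side of a $K$ are never exposed, so no tile of $V$ attaches by binding to a new tile. Hence every finite producible assembly of $\calU$ consists of a producible assembly $\alpha$ of $\calV$ and possibly some new tiles, all in the column just east of the copies of $H$ in $\alpha$.

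Such an assembly is not terminal. If $\alpha$ has no $H$, then there are no new tiles and $\alpha$ is not terminal in $\calV$. If $\alpha$ has an $H$, the next column contains no tile of $\alpha$. Then either that column is empty and a $J$ can attach, or a $K$ can attach above its highest tile.

So $\calU$ has no finite terminal assembly. Its range lies in the given rectangle together with the columns $(t-1)B+2\le x\le tB$. For $t\geq2$, Theorem~\ref{thm:band} with $a=B-1$, $b=(t-1)B+2$ and $w=B$ gives $(t-2)B+3\le 2(|V|+2)B$. Hence $t\le2|V|+5$.
\end{proof}

\end{document}
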